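# Short runs and repeated squaring: a simple proof for continuous one-counter automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Leys, Mazowiecki, Offtermatt and Pérez proved that reachability for continuous one-counter automata is in NC² with a global guard, in P with state-dependent guards, and NP-hard and in Σ₂ᵖ with parameters. We derive all three bounds from five elementary lemmas. The main one says that if iterating a cycle counts as a single move, then runs of polynomial length suffice. The proof gives more than the original theorem. Reachability is in AC¹ ⊆ NC² even with state-dependent guards, and it is NP-complete with parameters.

## 1. Introduction

### The problem

A *guarded continuous one-counter automaton* (guarded COCA) has finitely many states and finitely many transitions $(r,z,r')$, each with an *update* $z\in\mathbb Q$. Each state $r$ has a *guard* $\tau(r)\subseteq\mathbb Q$. This is an interval whose endpoints are rational or infinite, and each finite endpoint may be included or excluded.

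A *configuration* is a pair $r(x)$ with $x\in\tau(r)$. The transition $(r,z,r')$ gives a *step* from configuration $r(x)$ to configuration $r'(y)$ if $y-x=\alpha z$ for some $\alpha\in(0,1]$. Equivalently,

$$\operatorname{sign}(y-x)=\operatorname{sign}z\qquad\text{and}\qquad |y-x|\le |z|. \tag{1}$$

A *run* is a possibly empty sequence of consecutive steps. The *reachability problem* asks whether there is a run from a given $p(a)$ to a given $q(b)$. Numbers are written in binary. The answer is no if $a\notin\tau(p)$ or $b\notin\tau(q)$.

A plain *COCA* has the same guard at every state. In a *parametric COCA*, updates and guard endpoints may also be parameters. The question is then whether a run exists for some rational valuation of the parameters.

### Previous results

The main theorem of Blondin et al. [1, Theorem 1] says that reachability is

1. in NC² for COCA;
2. in P for guarded COCA;
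3. NP-hard and in Σ₂ᵖ for parametric COCA.

The journal version [2] sharpens part 3 to NP-completeness. (I quote that result from memory, and compare proofs with [1].) Ajdarów, Balasubramanian and Orlikowski [3] recently simplified the proof of part 1 and improved its bound to AC¹. Their result covers a global guard and zero tests, but not arbitrary state-dependent guards.

### What is new

**Theorem.**

* **(A)** Reachability for guarded COCA is in logspace-uniform AC¹.
* **(B)** Reachability for parametric COCA is NP-complete.

Here AC¹ refers to circuits of polynomial size, logarithmic depth and unbounded fan-in. Since AC¹ ⊆ NC² ⊆ P and NP ⊆ Σ₂ᵖ, the theorem implies parts 1–3 in full. To my knowledge (A) is new. The previous bound was P, and [1] leaves its optimality open.

The main contribution is the short proof. The proof in [1] has more than thirty intermediate statements and uses a different method for each part:

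* Part 1 analyses, case by case, the endpoints of the reachability set and whether they are attained.
* Part 2 uses a fixed-point iteration that detects and accelerates "expanding cycles". Its termination rests on counting "progressing extensions".
* Part 3 encodes unions of intervals and a least fixed point in quantified linear arithmetic.

The proof of part 1 in [3] removes the guard by a case analysis, characterises unguarded reachability, and then invokes a separate coverability algorithm.

Here, one cut-and-splice argument bounds the length of a shortest run (Section 2). Part (B) follows by guessing that run (Section 3). Polynomial time follows by plain forward iteration (Section 4), and (A) follows by repeated squaring (Section 5). The proof never distinguishes open guards from closed ones, and it needs no termination argument.

### Credit and tools

Cutting the line at the guard constants is standard for one-clock timed automata [5]. Scaling runs down and pumping cycles appear in [1, 3, 4]. Short witnesses for continuous vector addition systems are studied in [10]. Lemma 3 is the region argument of Alur and Dill [6], and our zones are difference-bound constraints [7]. Lemma 4 adapts the interval-counting idea of [1]. Almagor et al. [8] use repeated squaring with pruning for one-counter coverability. Lemma 5 is related in spirit to the bound on battery profiles of Baum et al. [9].

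We use no result from these papers. Apart from the NP-hardness of 3-SAT, we need only the following general facts.

* Addition, subtraction and comparison of two integers, and the minimum and maximum of a list, have uniform circuits of polynomial size, constant depth and unbounded fan-in [11].
* Logspace computations and directed graph reachability are in AC¹ [11]. So is multiplying a list of integers [12], which we use only for rescaling the input. For an NC² bound, a balanced tree of multiplications suffices instead.
* Feasibility over $\mathbb Q$ of a system of strict and non-strict linear inequalities is decidable in polynomial time [13].

## 2. Short runs

Fix a guarded COCA and a finite set $C\subset\mathbb Q$ that contains $a$, $b$ and all finite guard endpoints. The set $C$ divides $\mathbb Q$ into *cells*: the points of $C$, the open intervals between consecutive points, and two open rays. Every guard is a union of cells. For a cell $K$, let $G_K$ be the transition graph restricted to the states whose guard contains $K$.

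Let $x\ne y$ lie in one cell $K$. We call $r(x)\Rightarrow r(y)$ a *pump* if some run from $r(x)$ to $r(y)$ keeps the counter in $K$. A *move* is a step or a pump, and an *accelerated run* is a sequence of consecutive moves. Runs and accelerated runs clearly connect the same configurations.

**Lemma 1.** *Let $x\neq y$ lie in a cell $K$. Then $r(x)\Rightarrow r(y)$ is a pump if and only if $G_K$ has a closed walk through $r$ that contains an update with the sign of $y-x$.*

*Proof.* A run from $r(x)$ to $r(y)$ inside $K$ follows such a walk.

Conversely, take such a walk, and assume by symmetry that $x<y$. Give its positive updates the factor $1$. Give the others a factor so small that the total effect $e$ is positive. For a large integer $N$, multiply all factors by $(y-x)/(Ne)\le1$, and go round the walk $N$ times starting from $x$. This ends at $y$.

Each round starts in $[x,y]$, and during a round the counter moves by $O(1/N)$. The cell $K$ is open, since it has two points. So for large $N$ the counter stays in $K$. ∎

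Thus being a pump depends only on the state, the cell and the direction. Together with (1), this gives:

> **(★)** A move remains a move if its two values are changed within their cells, so that their difference keeps its sign and does not grow in absolute value.

Suppose there are at most $n$ states and at most $m$ cells. Put

$$L=2nm(2nm+1).$$

**Lemma 2.** *If $q(b)$ is reachable from $p(a)$, then it is reachable by an accelerated run with at most $L$ configurations and with all values in $[\min C-1,\ \max C+1]$.*

*Proof.* Consider an accelerated run from $p(a)$ to $q(b)$ with the fewest moves. No accelerated run of this length from $p(a)$ to $q(b)$ repeats a configuration. Divide the run into *stays*, which are maximal sequences of consecutive configurations with values in the same cell.

*Each stay has at most $2n$ configurations.* Otherwise some state occurs three times in it. A single pump leads from its first occurrence to its last, and this shortens the run.

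Call a stay a *peak* if it is both preceded and followed by a stay in a lower cell. Define *valleys* symmetrically. Given a peak in a cell $K$, let $c=\inf K$, which is finite. To *squeeze* the peak, choose a rational $\lambda\in(0,1]$ and replace each of its values $v$ by

$$c+\lambda(v-c).$$

The new values lie in $K$. Every move into, inside or out of the peak keeps its direction and gets no longer. By (★), the result is again an accelerated run, with the same number of moves.

*There are at most $nm$ peaks.* Otherwise two peaks in the same cell begin with the same state, say at $r(x)$ and $r(y)$. If $x\ne y$, squeeze the peak with the larger first value until the two values agree. The run now repeats a configuration, a contradiction. Symmetrically, there are at most $nm$ valleys.

Cut the run after each peak and each valley. This leaves at most $2nm+1$ pieces. Within a piece, the cells of successive stays strictly increase or strictly decrease, so a piece has at most $m$ stays. Hence the run has at most $(2nm+1)\cdot m\cdot 2n=L$ configurations.

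Finally, since $a,b\in C$, every stay in the cell $(\max C,\infty)$ is a peak. Squeeze each of them below $\max C+1$. Treat the cell $(-\infty,\min C)$ symmetrically. ∎

## 3. Parameters: proof of (B)

**Membership in NP.** Let $C$ consist of the values of the following terms: $0$, $a$, $b$, the parameters, and the finite constant guard endpoints. The number of cells is linear in the input size, whatever the valuation, so one polynomial bound $L$ serves for all valuations.

Guess the order of these terms, including equalities. This determines the cells symbolically, which cells lie in which guards, and the sign of every update. By Lemma 1, graph searches then tell us in which states, cells and directions pumps exist.

Next guess an accelerated run from $p$ to $q$ without its values. That is, guess pairs $(r_0,K_0),\dots,(r_k,K_k)$ with $k<L$, $r_0=p$, $r_k=q$ and $K_i\subseteq\tau(r_i)$. Between consecutive pairs, guess a transition joining their states or, if the pairs are equal, possibly an available pump direction instead.

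Write down these constraints on the parameters and on unknown values $v_0,\dots,v_k$:

* the guessed order;
* $v_0=a$, $v_k=b$, and $v_i\in K_i$ for all $i$;
* for a transition with update $z$: either $0<v_i-v_{i-1}\le z$, or $v_i=v_{i-1}$, or $z\le v_i-v_{i-1}<0$, according to the sign of $z$;
* for a pump: $v_i>v_{i-1}$ or $v_i<v_{i-1}$, according to its direction.

Accept if this linear system of polynomial size is feasible. Every solution is a valuation together with an accelerated run from $p(a)$ to $q(b)$. Conversely, if some valuation admits a run, then Lemma 2 shows that some guess is accepted.

**Hardness.** Take a 3-CNF formula with $k$ clauses. Use one parameter $\xi_i$ for each variable $X_i$, and states $s_0,\dots,s_k$ with guard $\mathbb Q$. For each literal of clause $j$, add a new state, with a transition from $s_{j-1}$ and a transition to $s_j$. Its guard is $[\xi_i,\infty)$ if the literal is $X_i$, and $(-\infty,\xi_i)$ if it is $\neg X_i$. All updates are $0$.

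Read $\xi_i\le0$ as "$X_i$ is true". A literal's guard contains $0$ exactly when the literal is true. So $s_k(0)$ is reachable from $s_0(0)$ under some valuation if and only if the formula is satisfiable. ∎

## 4. Polynomial time

From now on there are no parameters. We first check that $a\in\tau(p)$ and $b\in\tau(q)$. Let $C$ consist of $a$, $b$ and the finite guard endpoints, so that we may take $m=4n+5$.

Multiplying all constants of the instance by the same positive number preserves reachability. We multiply by the product of their denominators, so that all constants are integers.

**Lemma 3.** *The accelerated run in Lemma 2 can be chosen with all values in $\frac1L\mathbb Z$.*

*Proof.* Let $0=f_0<f_1<\dots<f_t$ be the fractional parts of its values, so $t<L$. Replace each value $h+f_i$, where $h\in\mathbb Z$, by $h+i/L$. This fixes $a$ and $b$. It preserves integer parts, integrality and the order of fractional parts. Hence it preserves every comparison of a value, or of a difference of two values, with an integer. By (1) and Lemma 1, such comparisons determine what is a move. ∎

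Multiply all constants once more, by $L$. It now suffices to consider accelerated runs with values in

$$V=[\min C-L,\ \max C+L]\cap\mathbb Z.$$

**All intervals below are finite intervals of integers.** Sums and differences of sets are taken elementwise. The *components* of a set of integers are its maximal nonempty subintervals. For intervals $I,D,J$, define the *zone*

$$\langle I,D,J\rangle=\{(x,y): x\in I,\ \ y-x\in D,\ \ y\in J\}.$$

The moves on $V$ are described by polynomially many *rules*. Each rule consists of a source state, a target state and a zone.

* A transition $(r,z,r')$ has the zone $\langle \tau(r)\cap V,\ D,\ \tau(r')\cap V\rangle$. Here $D$ is $[1,z]$, $\{0\}$ or $[z,-1]$, according to the sign of $z$.
* The upward pumps at $r$ in a cell $K$, if they exist, have the zone $\langle K\cap V,\ [1,|V|],\ K\cap V\rangle$. Downward pumps have $[-|V|,-1]$ as the middle interval.

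The rules are computable in AC¹, using Lemma 1. The property we need is that **the middle interval of every rule contains $-1$, $0$ or $1$**.

Let $R_k(r,r')$ be the set of pairs $(x,y)\in V^2$ such that exactly $k$ rule applications lead from $r(x)$ to $r'(y)$. We take $R_0(r,r')$ to be the identity on $V$ if $r=r'$, and empty otherwise. By Lemmas 2 and 3,

$$q(b)\text{ is reachable from }p(a)\iff (a,b)\in R_k(p,q)\text{ for some }k\le L. \tag{2}$$

A *section of $R_k$ at $v$* is a set of the form

$$\{y:(v,y)\in R_k(r,r')\}\qquad\text{or}\qquad\{x:(x,v)\in R_k(r,r')\}$$

for some states $r,r'$. Let $A$ be the set of endpoints of the outer intervals $I$ and $J$ of all rules. Let $W(v)$ be the set of integers within distance $L$ of $A\cup\{v\}$. Both sets have polynomial size.

**Lemma 4.** *For $k\le L$, every component of a section of $R_k$ at $v$ contains a point of $W(v)$.*

*Proof.* Fix a sequence of $k$ rules. The values reachable from $v$ along it form an interval. This interval is obtained from $\{v\}$ by performing three operations for each rule: intersect with $I$, add $D$, and intersect with $J$.

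Suppose the interval is nonempty, and follow its distance from $A\cup\{v\}$, which is initially $0$. Adding $D$ increases the distance by at most $1$. An intersection either changes nothing or gives the interval an endpoint in $A$. So the final distance is at most $k$.

A section of the first form is a union of such intervals, which proves the claim for it. For the second form, reverse all rules. ∎

**This already gives polynomial time.** For $k=0,1,\dots,L$ and every state $r$, compute the components of $\{y:(a,y)\in R_k(p,r)\}$. To pass from $k$ to $k+1$, apply every rule to the components at its source state, and merge the resulting intervals. By Lemma 4, each set has at most $|W(a)|$ components, and their endpoints lie in $V$. Then apply (2).

## 5. Repeated squaring: proof of (A)

Zones are closed under composition. With $U=J\cap I'$, the zone $\langle I,D,J\rangle$ followed by $\langle I',D',J'\rangle$ is

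$$\big\langle\, I\cap(U-D),\ \ D+D',\ \ J'\cap(U+D')\,\big\rangle. \tag{3}$$

Indeed, an intermediate value between $x\in I$ and $y\in J'$ is a common point of the intervals $U$, $x+D$ and $y-D'$. Intervals have a common point exactly when they meet pairwise.

We can therefore compute the relations $R_k$ by repeated squaring, provided we keep the number of zones small. The last lemma does this.

Fix $k\le L$. The *cuts* are $\min V$ and $\max V+1$, together with $\min E$ and $\max E+1$ for every component $E$ of every section of $R_0,\dots,R_k$ at a point of $A$. A *block* is an interval $[c,c'-1]$, where $c<c'$ are consecutive cuts. The blocks partition $V$, and each of those sections is a union of blocks. By Lemma 4, there are polynomially many blocks.

**Lemma 5.** *The relation $R=R_k(r,r')$ is the union, over all blocks $I$ and $J$, of the following zones:*

* *$\langle I,\ (E\cap J)-\min I,\ J\rangle$, for each component $E$ of $\{y:(\min I,y)\in R\}$;*
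* *$\langle I,\ \min J-(E\cap I),\ J\rangle$, for each component $E$ of $\{x:(x,\min J)\in R\}$.*

*Proof.* Let $(x,y)\in R\cap(I\times J)$, and take a sequence of $k$ rule applications that witnesses this. There are two possibilities.

Suppose the sequence visits some $s(v)$ with $v\in A$, say after $i$ moves. The section $\{x':(x',v)\in R_i(r,s)\}$ contains $x$, so it contains the whole block $I$. Likewise $\{y':(v,y')\in R_{k-i}(s,r')\}$ contains $J$. Joining the two halves at $s(v)$ gives $I\times J\subseteq R$.

Otherwise no value in the sequence is an endpoint of an outer interval of a rule. We may then add $1$ to all values, or subtract $1$ from all values, and the same rules still apply.

In both cases $R$ contains each of $(x+1,y+1)$ and $(x-1,y-1)$ that lies in the rectangle $I\times J$. Hence $R\cap(I\times J)$ is a union of whole diagonals $y-x=\text{const}$ of this rectangle. Every such diagonal has a point with $x=\min I$ or $y=\min J$. The listed zones collect exactly the diagonals on which that point belongs to $R$. ∎

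**The circuit.** Represent each $R_k(r,r')$ by a list of zones. Lists may contain repetitions and entries marked empty. The list for $R_0(r,r)$ is $\langle V,\{0\},V\rangle$, and the lists for $R_1$ are the rules.

For $t=1,\dots,\lceil\log_2L\rceil$, round $t$ treats all pairs of states and all $k$ with $2^{t-1}<k\le\min(2^t,L)$ in parallel.

1. *Compose.* For every state $s$, use (3) to compose each zone of $R_{\lfloor k/2\rfloor}(r,s)$ with each zone of $R_{\lceil k/2\rceil}(s,r')$. This gives a list for $R_k(r,r')$.
2. *Compress.* Lists for all of $R_0,\dots,R_k$ are now available. Use them to replace the list for $R_k(r,r')$ by the one in Lemma 5.

After the last round, test (2).

**Each round has constant depth.** This is clear for composition. For compression, we need the components of a section $S$ at a point $v$.

Each zone $\langle I,D,J\rangle$ contributes one interval to $S$. For a section of the first form, this is $J\cap(v+D)$ if $v\in I$, and it is empty otherwise. The second form is symmetric. So we have $S$ as a list of intervals.

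By Lemma 4, it suffices to find, for all $w\in W(v)$ in parallel, the component containing $w$. If $w\notin S$, output an empty entry. Otherwise the upper end of the component is the least upper end $e\ge w$ of a listed interval such that $e+1\notin S$. The lower end is found symmetrically.

Applying this at the points of $A$ gives the cuts. The block starting at a cut is found by taking the least larger cut. Applying the same procedure at the minima of the blocks gives the zones of Lemma 5. Altogether this takes a constant number of layers of additions, comparisons, minima, maxima and Boolean operations.

**The size is polynomial.** The length of a compressed list is a fixed polynomial in $n$, $L$ and the number of rules. It does not depend on the lengths of the earlier lists. All endpoints in it lie in $V$ or $V-V$, so they have polynomially many bits. Composition at most squares the list length and multiplies it by $n$.

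We may replace $n$ and the number of rules by upper bounds that depend only on the input length. The wiring is then given by fixed nested loops over polynomial ranges, so the circuits are logspace-uniform.

The whole circuit consists of the AC¹ computation of the rules, followed by $O(\log L)$ rounds of constant depth. This proves (A) and completes the proof of the theorem. ∎
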